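\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\PNP}{\cc{P^{NP}}}
\newcommand{\FPNP}{\cc{FP^{NP}}}
\newcommand{\PsP}{\cc{P^{\#P}}}
\newcommand{\VPb}{\cc{VP}^{\mathrm b}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bit}{\{0,1\}}

\title{An Arithmetic Karp--Lipton Theorem for $\PNP$:\\ Collapses and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what small arithmetic circuits for the permanent would imply for uniform computation. Our hypothesis is that the permanent has circuits over $\mathbb C$ of polynomial size and formal degree whose constants have absolute value at most $2^{\poly(n)}$. This holds, for example, if $\cc{VP}^0=\cc{VNP}^0$. We prove the following.
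\begin{itemize}
\item Under the hypothesis, the counting hierarchy collapses to $\PNP$.
\item Under the hypothesis, there is an $\alpha<1$ such that unsatisfiability of circuits with $n$ inputs and size $2^{\sqrt n}$ can be verified in nondeterministic time $2^{O(n^\alpha)}$.
\item Unconditionally, either the hypothesis fails or $\cc{E^{NP}}$ contains a language of maximum circuit complexity at every input length.
\end{itemize}
To our knowledge, the first result is the first collapse to $\PNP$, on all input lengths and without advice, that follows from such an arithmetic upper bound alone. The previous collapse was to $\cc{MA}$.

The main tool is a nondeterministic self-reduction of unsatisfiability that removes a constant fraction of the variables. It builds on the sum-of-squares identity test of Chukhin, Gajulapalli, Golovnev and Mihajlin (2026).
\end{abstract}

\section{Introduction}

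A nonuniform upper bound may rely on circuits that nobody can find. Karp--Lipton theorems show that such a bound nevertheless has uniform consequences: if a hard problem has small circuits, then a large class collapses to a smaller one. A long-standing question is whether the smaller class can be $\PNP$, that is, whether a deterministic machine with an $\cc{NP}$ oracle can find the circuits. The question is open for Boolean circuits. In this paper we answer it positively for arithmetic circuits for the permanent, provided their constants are at most exponentially large.

\subsection{Background}

\subsubsection{Karp--Lipton Theorems}

Karp and Lipton \cite{KL80} showed that $\cc{NP}\subseteq\cc{P/poly}$ collapses the polynomial hierarchy to its second level. The collapse was later lowered to $\cc{ZPP^{NP}}$ \cite{KW98}, to $\cc{S_2P}$ \cite{Cai07}, to $\cc{P^{prMA}}$ \cite{CR11}, and most recently to an input-oblivious class contained in all three \cite{HV26}. No collapse to $\PNP$ is known. One would imply fixed-polynomial circuit lower bounds for $\PNP$, and a weak form of it is equivalent to those bounds \cite{CMMW19}.

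\subsubsection{The Permanent and the Role of Constants}

Valiant \cite{Val79} conjectured that the permanent $\Per=(\Per_n)$ has no polynomial-size arithmetic circuits. Such circuits can be assumed to have polynomial formal degree, but their constants are unrestricted. The \emph{constant-free} conjecture $\cc{VP}^0\ne\cc{VNP}^0$ concerns circuits whose only constants are $\pm1$ \cite{Koi04,Bur09}.

We work with an intermediate class $\VPb$, which allows arbitrary complex constants of absolute value at most $2^{\poly(n)}$ (Definition~\ref{def:bounded}). Thus $\cc{VP}^0\subseteq\VPb\subseteq\cc{VP}_{\mathbb C}$. Since $\Per\in\cc{VNP}^0$, the statement $\Per\notin\VPb$ implies $\cc{VP}^0\ne\cc{VNP}^0$.

\subsubsection{Range Avoidance and Hard Truth Tables}

The Range Avoidance problem asks for a string outside the range of a given expanding circuit \cite{KKMP21}. Its central special case is the construction of a truth table of high circuit complexity \cite{Kor21}. Such a table depends only on a length parameter, and it derandomizes all computations of a comparable size \cite{IW97}. The problem has single-valued algorithms based on symmetric alternation \cite{CHR24,Li24} and, infinitely often and with advice, on Merlin--Arthur queries \cite{RW26}. It is not known to be in $\FPNP$.

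\subsection{Previous Results}

If the permanent has small circuits, then $\PsP=\cc{MA}$ \cite{LFKN92}. Kabanets and Impagliazzo \cite{KI04} lowered this collapse to $\cc{NP}$ for circuits over $\mathbb Z$, under the additional assumption that polynomial identity testing is in $\cc{NP}$.

The closest work to ours is that of Chukhin, Gajulapalli, Golovnev and Mihajlin \cite{CGGM26}. They prove that either $\cc{VP}^0\ne\cc{VNP}^0$ or $\cc{NE}$ requires circuits of size $2^n/(2n)$ infinitely often. They test a set-multilinear integer circuit for zero by computing the sum of the squares of its coefficients faster than by expansion. Assuming $\cc{VP}^0=\cc{VNP}^0$, this certifies unsatisfiability in time $2^{(1-\rho)n}$ for a constant $\rho>0$. Williams' method \cite{Wil13} then certifies hard truth tables, but only at infinitely many lengths, which does not suffice for a collapse of uniform classes.

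\subsection{Our Results}

Our first result removes the randomness from the collapse of \cite{LFKN92}, with no derandomization assumption. Here $\cc{CH}$ is the counting hierarchy.

\begin{maintheorem}\label{main:collapse}
If $\Per\in\VPb$, then $\cc{CH}=\PNP$. Moreover, every language in $\cc{CH}$ has polynomial-size circuits that can be constructed from $1^n$ in $\FPNP$.
\end{maintheorem}

So each of the separations $\cc{PP}\not\subseteq\PNP$, $\cc{\Sigma_2P}\ne\PNP$ and $\cc{BPP}\not\subseteq\PNP$ implies $\Per\notin\VPb$. The classes $\cc{MA}$ and $\PNP$ are not known to be comparable, and under the hypothesis both equal $\cc{CH}$.

The second result improves the running time $2^{(1-\rho)n}$ above, for circuits of subexponential size.

\begin{maintheorem}\label{main:unsat}
If $\Per\in\VPb$, then there is an $\alpha<1$ such that the following holds. For a Boolean circuit with $n$ inputs and size at most $2^{\sqrt n}$, the number of satisfying assignments can be verified in nondeterministic time $2^{O(n^\alpha)}$. In particular, so can unsatisfiability.
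\end{maintheorem}

Hence $\Per\notin\VPb$ follows from a uniform hypothesis about proofs: that refuting polynomial-size circuits takes nondeterministic time $2^{n^{1-o(1)}}$.

The third result is unconditional.

\begin{maintheorem}\label{main:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item $\Per\notin\VPb$, and hence $\cc{VP}^0\ne\cc{VNP}^0$.
\item Range Avoidance is in $\FPNP$, and some language in $\cc{E^{NP}}$ has the maximum possible circuit complexity at every input length.
\end{enumerate}
\end{maintheorem}

Compared with \cite{CGGM26}, the arithmetic alternative allows complex constants, and the Boolean alternative holds at all lengths. The Boolean class is larger: $\cc{E^{NP}}$ rather than $\cc{NE}$.

\subsection{Proof Overview}

\paragraph{Sums of products.} Under the hypothesis, every function with a small Boolean circuit is the coefficient tensor of a polynomial with a small arithmetic circuit. We cut that circuit into balanced products, following the standard set-multilinearization and depth-reduction arguments \cite{NW97,Hya79}. As a result, the function is close to a short sum of products in which every factor reads less than a fifth of the variables.

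\paragraph{Removing variables.} To refute a circuit, the prover gives such a sum for each gate. As in \cite{CGGM26}, the verifier checks that a sum of squared errors over the Boolean cube is small. After expansion, each summand has two large sets of variables that no factor reads together, so its sum over the cube can be evaluated through smaller sums.

The new step is that the verifier does not evaluate these smaller sums. The prover supplies circuits for them, and their correctness is again an unsatisfiability statement, now with fewer variables. The reduction can therefore be iterated. It also tolerates small errors, which is why the constants need not be integers.

\paragraph{Hard truth tables at every length.} If all computation tableaux had small circuits, then short and quickly checkable refutations would speed up nondeterministic computation \cite{Wil13}. We follow Chen, Lyu and Williams \cite{CLW20}, who use an $\cc{NP}$ oracle to locate an error of such a speed-up in the diagonalization of Fortnow and Santhanam \cite{FS16}. The tableau at that error is a hard truth table. It derandomizes $\cc{MA}$, and the collapse follows.

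\section{Preliminaries}

Logarithms are to base two. The polynomials hidden in $\poly(\cdot)$ may depend on the circuits assumed for the permanent.

\subsection{Boolean and Numerical Circuits}

Boolean circuits have fan-in two, and their size counts inputs, gates and outputs. A \emph{numerical circuit} is a Boolean circuit whose outputs are the sign and the binary digits of a dyadic rational, with the binary point in a fixed position. If it has size $s$, then its values are multiples of $2^{-s}$ of absolute value at most $2^s$. Numerical circuits can be added and multiplied exactly in polynomial time. We identify a circuit with the function it computes.

\subsection{Arithmetic Circuits}

An arithmetic circuit has leaves labeled by variables or constants, and gates $+,-,\times$ of fan-in two. Every leaf has \emph{formal degree} one. A $\pm$ gate has the maximum of the formal degrees of its children, and a $\times$ gate has their sum.

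\begin{definition}\label{def:bounded}
An arithmetic circuit is \emph{$S$-bounded} if it has at most $S$ nodes, each of formal degree at most $S$, and all its constants have absolute value at most $2^S$. A family $(f_n)$ is in $\VPb$ if $f_n$ has a $\poly(n)$-bounded circuit over $\mathbb C$.
\end{definition}

Splitting every node into real and imaginary parts turns an $S$-bounded complex circuit for a real polynomial into an $O(S)$-bounded real circuit. From now on all constants are real.

\begin{lemma}\label{lem:round}
Let $\Phi$ be an $S$-bounded circuit and let $k\ge1$. On inputs from $\bit$, the value of $\Phi$ has absolute value at most $2^{\poly(S)}$, and a numerical circuit of size $\poly(S,k)$ computes it within $2^{-k}$.
\end{lemma}

\begin{proof}
Replace the constants by new variables. Suppose that the $i$-th node has formal degree $D$. By induction on $i$, it computes an integer polynomial of degree at most $D$ whose coefficients have absolute values summing to at most $2^{iD}$. So when all variables have absolute value at most $2^{S+1}$, the value and the first partial derivatives of each node are at most $2^{\poly(S)}$ in absolute value.

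Rounding the constants to $k+\poly(S)$ binary places therefore changes the output by at most $2^{-k}$. After rounding, every node has a dyadic value with $\poly(S,k)$ digits, and can be evaluated exactly.
\end{proof}

We use the completeness of the permanent in the following form. Valiant's construction introduces only the constants of its fixed gadgets; see also \cite[Chapter 2]{Bur00} and \cite{Koi04}.

\begin{theorem}[\cite{Val79}]\label{thm:valiant}
There is a finite set $\Gamma\subset\mathbb Q$ with the following property. If $F(Z,y)$ is an arithmetic formula with $s$ nodes and constants in $\{0,\pm1\}$, then $\sum_{y\in\bit^N}F(Z,y)$ is the permanent of a matrix of dimension $\poly(s,N)$ whose entries are variables $Z_i$ or elements of $\Gamma$.
\end{theorem}

\subsection{Counting and Derandomization}

The counting hierarchy is the union of the classes $\cc C_1\cc P=\cc{PP}$ and $\cc C_{k+1}\cc P=\cc{PP}^{\cc C_k\cc P}$. We use Toda's theorem $\cc{PH}\subseteq\PsP$ \cite{Tod91} and the following two results.

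\begin{theorem}[\cite{LFKN92}]\label{thm:lfkn}
If every function in $\cc{\#P}$ has polynomial-size Boolean circuits, then $\PsP=\cc{MA}$.
\end{theorem}

\begin{theorem}[\cite{IW97}]\label{thm:iw}
For every $\delta>0$ there are $\delta'>0$ and a polynomial-time algorithm with the following property. Given a truth table of sufficiently large length $M$ and circuit complexity at least $M^\delta$, it prints a multiset of strings on which every circuit of size $M^{\delta'}$ has its acceptance probability within $1/10$ of the true one.
\end{theorem}

\section{Sums of Products}

Throughout this section we assume $\Per\in\VPb$. We first show that explicit functions give polynomials with bounded circuits (Lemma~\ref{lem:tensor}). We then cut those circuits into products (Lemmas~\ref{lem:split} and~\ref{lem:fine}).

Suppose that the bits of $x$ are divided into nonempty blocks $x^1,\dots,x^d$. Introduce a variable $Z_{j,v}$ for each block $j$ and each possible value $v$ of that block. For a real function $T(x)$, let
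\[
P_T(Z)=\sum_x T(x)\prod_{j=1}^d Z_{j,x^j}.
\]

\begin{lemma}\label{lem:tensor}
Let $F(x,y)$ be a numerical circuit of size $s$, and let $T(x)=\sum_yF(x,y)$. If every block has at most $b$ bits, then $P_T$ has a $\poly(s,2^b)$-bounded circuit.
\end{lemma}

\begin{proof}
Write $F=\pm2^{-s}M$, where $M$ is a nonnegative integer below $2^{2s+1}$. Build a Boolean circuit on $(x,y,z)$, with $z\in\bit^{2s+1}$, that has separate wires for the conditions $z<M$, $F<0$, and $x^j=v$ for every $j$ and $v$. Its size is $\poly(s,2^b)$.

Let $\varphi$ be the usual $3$-CNF with one variable $\xi_w$ for each wire $w$, stating that all gates are evaluated correctly and that $z<M$. Its satisfying assignments correspond bijectively to the triples $(x,y,z)$ with $z<M$. Arithmetize $\varphi$ as a product over its clauses, obtaining a formula $\hat\varphi$ with values $0$ and $1$ on Boolean points. By Theorem~\ref{thm:valiant} and the hypothesis,
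\[
\sum_{\xi}\hat\varphi(\xi)\prod_w(1-\xi_w+\xi_wY_w)
=\sum_{\xi\,\models\,\varphi}\ \prod_{w:\,\xi_w=1}Y_w
\]
has a $\poly(s,2^b)$-bounded circuit. Substitute $Z_{j,v}$ for the variable of the wire $x^j=v$, substitute $-1$ for that of the wire $F<0$, and substitute $1$ for all the others. The result is $2^sP_T$. Multiply it by $2^{-s}$.
\end{proof}

\begin{corollary}\label{cor:sum}
If $F(x,y)$ is a numerical circuit of size $s$, then $\sum_yF(x,y)$ is computed exactly by a numerical circuit of size $\poly(s)$. In particular, every function in $\cc{\#P}$ has polynomial-size Boolean circuits.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:tensor} with blocks of one bit. The value $T(x)$ is obtained from $P_T$ by setting $Z_{j,v}=1$ if $x^j=v$, and $Z_{j,v}=0$ otherwise. Use Lemma~\ref{lem:round} to compute it within $2^{-s-2}$, and round to the nearest multiple of $2^{-s}$.
\end{proof}

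\begin{lemma}\label{lem:split}
Let $T$ be a numerical circuit of size $s$ with $n\ge3$ inputs, and let $k\ge1$. There are numerical circuits $G_t,H_t$ of total size $\poly(s,k,2^{\sqrt n})$ such that
\[
\Bigl|T(x)-\sum_tG_t(x)H_t(x)\Bigr|\le2^{-k}\quad\text{for all }x.
\]
For each $t$, the circuits $G_t$ and $H_t$ read disjoint sets of at most $2n/3$ variables each.
\end{lemma}

\begin{proof}
Divide $x$ into $d\le\lceil\sqrt n\rceil$ blocks of at most $\lceil\sqrt n\rceil$ bits. Lemma~\ref{lem:tensor} gives an $S$-bounded circuit $\Phi$ for $P_T$, where $S=\poly(s,2^{\sqrt n})$.

For a node $u$ of $\Phi$ and a set $J\subseteq[d]$, let $u_J(x)$ be the coefficient of $\prod_{j\in J}Z_{j,x^j}$ in the polynomial computed at $u$. This function depends only on the blocks in $J$. For the output node and $J=[d]$ it equals $T$. At a leaf it is a constant or the indicator of a condition $x^j=v$. At the gates,
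\begin{equation}\label{eq:coeff}
(g\pm h)_J=g_J\pm h_J,\qquad (gh)_J=\sum_{I\subseteq J}g_I\,h_{J\setminus I}.
\end{equation}

Call $J$ \emph{heavy} if its blocks contain more than $2n/3$ bits, and \emph{light} otherwise. A single block is light, and two disjoint sets cannot both be heavy. A \emph{cut} is a triple $t=(u,J,I)$ in which $u=gh$ is a product gate, $J$ is heavy, $I\subseteq J$, and both $I$ and $J\setminus I$ are light. There are at most $S3^d$ cuts.

For each cut, one of $I$ and $J\setminus I$ contains more than $n/3$ bits. Choose such a set and call it $J_t$. Let $G_t$ be the corresponding one of the functions $g_I$ and $h_{J\setminus I}$, and let $G'_t$ be the other. Both $J_t$ and its complement in $[d]$ are light.

We define functions $H_{t,u,J}$, for every node $u$ and heavy set $J$, such that
\begin{equation}\label{eq:cut}
u_J=\sum_tG_t\,H_{t,u,J}.
\end{equation}
Here $H_{t,u,J}$ is zero unless $J_t\subseteq J$, and it depends only on the blocks in $J\setminus J_t$. At a leaf, $u_J=0$ and we take all these functions to be zero. For $u=g\pm h$, take $H_{t,u,J}=H_{t,g,J}\pm H_{t,h,J}$. For $u=gh$, take
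\[
H_{t,u,J}=\sum_{\substack{I\subseteq J\\ I\text{ heavy}}}H_{t,g,I}\,h_{J\setminus I}
+\sum_{\substack{I\subseteq J\\ J\setminus I\text{ heavy}}}g_I\,H_{t,h,J\setminus I},
\]
and add $G'_t$ if $t$ has the form $(u,J,I)$. Every summand of the product rule in \eqref{eq:coeff} either has exactly one heavy side or comes from a cut. So \eqref{eq:cut} and the stated dependence follow by induction on $u$.

Let $H_t$ be the function $H_{t,u,[d]}$ for the output node $u$. Then $T=\sum_tG_tH_t$ exactly. The recurrences above are arithmetic circuits of size $\poly(S,2^d)$ whose inputs are the indicators of the conditions $x^j=v$. Their constants are $0$ and those of $\Phi$. By induction, $u_J$ and $H_{t,u,J}$ have formal degree at most that of $u$. Hence these circuits are $\poly(S,2^d)$-bounded. In the circuit for each of $G_t$ and $H_t$, fix the blocks on which the function does not depend.

By Lemma~\ref{lem:round}, all $G_t$ and $H_t$ are at most $2^{\poly(S,2^d)}$ in absolute value. Approximating them to $k+\poly(S,2^d)$ binary places changes the sum by at most $2^{-k}$.
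\end{proof}

\begin{definition}
A \emph{term} on $n$ variables is a product of at most $16$ numerical circuits that read pairwise disjoint sets of at most $16n/81$ variables each. A \emph{fine sum} is a sum of terms. Its size is the total size of its factors.
\end{definition}

\begin{lemma}\label{lem:fine}
Let $T$ be a numerical circuit of size $s$ with $n\ge16$ inputs, and let $k\ge1$. Some fine sum of size $\poly(s,k,2^{\sqrt n})$ is within $2^{-k}$ of $T$ everywhere.
\end{lemma}

\begin{proof}
Start with the single factor $T$ and perform four rounds. Suppose that a round begins with a sum of products of total size $S$. Apply Lemma~\ref{lem:split}, with error $2^{-k-20S}$, to every factor that reads more than $16n/81$ variables. Then multiply out.

Before the round there are at most $S$ products. Each has at most $8$ factors, of absolute value at most $2^S$. So the sum changes by at most
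\[
S\cdot8\cdot2^{-k-20S}(2^S+1)^7\le2^{-k-2},
\]
and its new size is $\poly(S,k,2^{\sqrt n})$. After four rounds each product has at most $16$ factors on disjoint sets of variables. Each factor reads at most $(2/3)^4n=16n/81$ variables.
\end{proof}

\section{Removing Variables}

We now give the self-reduction (Lemma~\ref{lem:reduce}), iterate it (Lemma~\ref{lem:iterate}), and deduce Theorem~\ref{main:unsat}.

Let $F(z,y)$ be a numerical circuit with $y\in\bit^\ell$. A \emph{summation certificate} for $F$ over $y$ is a list of numerical circuits $F_0,\dots,F_\ell$ with $F_\ell=F$. It is \emph{valid} if
\[
F_i(z,y_1,\dots,y_i)=F_{i+1}(z,y_1,\dots,y_i,0)+F_{i+1}(z,y_1,\dots,y_i,1)
\]
for all $i<\ell$ and all $z,y$. In that case $F_0(z)=\sum_yF(z,y)$.

Validity is the unsatisfiability of a circuit on $|z|+\ell$ inputs, which can be built from the certificate in polynomial time. If $\Per\in\VPb$, then a valid certificate of size polynomial in that of $F$ exists: apply Corollary~\ref{cor:sum} to $F$ separately for each $i$.

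Put $\gamma=17^{-4}$.

\begin{lemma}\label{lem:reduce}
Assume $\Per\in\VPb$. There are an integer $c$ and a deterministic polynomial-time algorithm with the following properties. The algorithm takes a Boolean circuit $K$ of size $s$ with $n\ge16$ inputs, together with a string $\pi$. It outputs a circuit $K'$ with at most $(1-\gamma)n$ inputs.
\begin{enumerate}
\item For every $\pi$, if $K'$ is unsatisfiable, then so is $K$.
\item If $K$ is unsatisfiable, then for some $\pi$ the circuit $K'$ is unsatisfiable, and both $|\pi|$ and the size of $K'$ are at most $(s2^{\sqrt n})^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the cost of a constant factor in $s$, assume that all gates are NAND gates. If $\pi$ is not of the form described below, the algorithm outputs the constant $1$.

\medskip\noindent\emph{The error function.} The first part of $\pi$ gives a fine sum $T_g$ for each gate $g$. For an input wire $g=x_i$, put $T_g=x_i$. Write $g',g''$ for the wires entering a gate $g$, and define
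\[
E(x)=T_{\mathrm{out}}(x)^2+\sum_{\text{gates }g}\bigl(T_g(x)-1+T_{g'}(x)T_{g''}(x)\bigr)^2 .
\]
Let $\varepsilon=4^{-s-1}$. We claim that
\begin{equation}\label{eq:small}
\sum_{x\in\bit^n}E(x)\le\varepsilon^2
\end{equation}
implies that $K$ is unsatisfiable.

Indeed, \eqref{eq:small} bounds each square by $\varepsilon^2$ at every point $x$. Suppose that $T_{g'}(x)$ and $T_{g''}(x)$ are within $\eta$ of the true wire values, where $\varepsilon\le\eta\le1$. Then $T_g(x)$ is within $\varepsilon+2\eta+\eta^2\le4\eta$ of the true value of $g$. By induction, the error at the $i$-th gate is at most $4^i\varepsilon\le1/4$. Since $|T_{\mathrm{out}}(x)|\le\varepsilon$, the true output is $0$.

Conversely, let $K$ be unsatisfiable. Use Lemma~\ref{lem:fine} to approximate each gate within $2^{-k}$, where $k=3s+n+10$. Every square is then at most $16\cdot4^{-k}$. So the sum is at most $2^n(s+1)\cdot16\cdot4^{-k}\le\varepsilon^2$, and \eqref{eq:small} holds.

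\medskip\noindent\emph{Separating two sets of variables.} Expand $E$ into polynomially many summands, each of which is $\pm$ a product of at most four terms. Fix one summand $W$, and let $r=\lceil\gamma n\rceil$.

In each term, a variable is read by one of at most $16$ factors, or by none. This divides the variables into at most $17^4$ classes, such that variables in the same class are read by the same factors. Choose a set $P$ of $r$ variables from a largest class.

At most four factors read a variable of $P$, and together they read at most $64n/81$ variables. Since $17n/81\ge2r$ for $n\ge16$, there is a set $Q$ of $r$ variables that is disjoint from $P$ and is not read by any of these factors. The algorithm chooses $P$ and $Q$ by a fixed rule.

Let $z$ denote the remaining $n-2r$ variables. Let $A$ be the product of the sign and the factors that read $P$, and let $B$ be the product of the other factors. Then $W=A(z,x_P)B(z,x_Q)$, and therefore
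\[
\sum_xW(x)=\sum_z\Bigl(\sum_{x_P}A(z,x_P)\Bigr)\Bigl(\sum_{x_Q}B(z,x_Q)\Bigr).
\]

\medskip\noindent\emph{The new circuit.} For each summand $W$, the second part of $\pi$ gives three summation certificates:
\begin{itemize}
\item one for $A$ over $x_P$, with first circuit $A_0(z)$;
\item one for $B$ over $x_Q$, with first circuit $B_0(z)$;
\item one for $A_0B_0$ over $z$, whose first circuit is a number $v_W$.
\end{itemize}
If $\sum_Wv_W>\varepsilon^2$, the algorithm outputs the constant $1$. Otherwise it outputs the OR of the circuits that detect invalid certificates. Each of these has at most $n-r$ inputs, so they can all share one set of $n-r\le(1-\gamma)n$ inputs.

If $K'$ is unsatisfiable, then all certificates are valid, and $v_W=\sum_xW(x)$ for every $W$. Thus \eqref{eq:small} holds and $K$ is unsatisfiable. If $K$ is unsatisfiable, take the fine sums chosen above and valid certificates of polynomial size. Only a constant number of polynomial blow-ups are composed, so $|\pi|$ and the size of $K'$ are $\poly(s,2^{\sqrt n})$.
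\end{proof}

\begin{lemma}\label{lem:iterate}
Assume $\Per\in\VPb$. There is a deterministic verifier with the following property. Given $j\ge1$ and a circuit $K$ of size $s$ with $n$ inputs, put
\[
L_j=(s2^{\sqrt n})^{(c+1)^j}.
\]
The verifier accepts some certificate if and only if $K$ is unsatisfiable. Certificates have length $\poly(L_j)$, and the running time is $2^{(1-\gamma)^jn}\poly(L_j)$. The hidden polynomials do not depend on $j$.
\end{lemma}

\begin{proof}
The certificate consists of $j$ strings. The verifier applies Lemma~\ref{lem:reduce} $j$ times, stopping early if fewer than $16$ inputs remain. It rejects if a length or size bound of that lemma is exceeded. It then checks the last circuit by exhaustive search.

Soundness and completeness follow from Lemma~\ref{lem:reduce}. Let $s_i$ be the size after $i$ steps. Induction gives $s_i2^{\sqrt n}\le L_i$, because $s_{i+1}2^{\sqrt n}\le L_i^c2^{\sqrt n}\le L_{i+1}$. This yields the stated bounds.
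\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:unsat}]
Guess a summation certificate for the given circuit over all its inputs. Its first circuit is the claimed count. Its validity is the unsatisfiability of a circuit with $n$ inputs and size $2^{O(\sqrt n)}$.

For large $n$, apply Lemma~\ref{lem:iterate} with $j=\lfloor\log n/(4\log(c+1))\rfloor$. Then $(c+1)^j\le n^{1/4}$, so $\log L_j=O(n^{3/4})$. Also $(1-\gamma)^jn=O(n^{1-\delta})$ for a constant $\delta>0$. Take $\alpha=\max\{3/4,1-\delta\}$.
\end{proof}

\section{Hard Truth Tables \& the Collapse}

We first construct hard truth tables at every length (Lemma~\ref{lem:hard}), adapting the refuter argument of \cite{FS16,CLW20}. Theorems~\ref{main:collapse} and~\ref{main:dichotomy} then follow.

\begin{lemma}\label{lem:hard}
If $\Per\in\VPb$, then an $\FPNP$ algorithm, on input $1^N$, outputs a truth table of circuit complexity greater than $N$.
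\end{lemma}

\begin{proof}
It suffices to treat large $N$. Fix a one-tape universal machine $U$. Its input begins with the code $e$ of a multitape machine, and $U$ simulates that machine on the whole input. If the input has length $\ell$ and the machine halts in $t$ steps, then $U$ halts in $O_e((t+\ell)^3)$ steps. When $U$ accepts, it does so on the first tape cell, and its configuration then repeats.

Let $\tau=a\lceil\log N\rceil$ and $T=2^\tau$, for a constant $a$ chosen below. The $T\times T$ tableau of a computation of $U$ is a Boolean function of $2\tau+O(1)$ bits.

\medskip\noindent\emph{A fast verifier for easy tableaux.} Fix $j$ such that $(1-\gamma)^j\le1/100$. For $N$ large in terms of $a$, we have $2^{\sqrt{2\tau}}\le N$. Consider Lemma~\ref{lem:iterate} for circuits with $2\tau$ inputs and size at most $N^2$. Its certificates have length $\poly(N)$, and it runs in time $T^{1/50}\poly(N)$. These polynomials do not depend on $a$. Choose $g=N^b$, with $b$ independent of $a$, so that $g$ bits can hold such a certificate and a circuit of size $N$.

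Let $z$ be a string of length at most $2g$ that specifies $N$ and $\tau$. The verifier $V(z,\pi)$ reads $\pi\in\bit^g$ as a circuit $D$ of size at most $N$ together with a certificate. It views $D$ as a tableau and makes three checks.
\begin{enumerate}
\item The first $|z|+g$ cells of the first row hold the initial configuration on $zw$, for some $w\in\bit^g$. This is checked by evaluating $D$.
\item The first cell of the last row holds the accepting state. This is also checked by evaluating $D$.
\item The rest of the first row is blank, and every cell of a later row follows from the cells above it by the transition rule. A circuit with $2\tau$ inputs and size at most $N^2$ detects violations. The verifier uses the certificate to check that this circuit is unsatisfiable.
\end{enumerate}
Thus $V$ runs in time $T^{1/50}\poly(N)$, with a polynomial independent of $a$. Moreover, $V(z,\pi)=1$ for some $\pi$ if and only if $U$ has an accepting tableau of circuit complexity at most $N$ on some input $zw$ with $w\in\bit^g$.

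\medskip\noindent\emph{Diagonalization.} Identify $\bit^g$ with $\{0,\dots,2^g-1\}$. For $u\in\bit^g$, let $z_u$ be a self-delimiting encoding of $(e,N,\tau,u)$. Here $e$ is the code of the following machine: on input $z_uw$, accept if and only if
\[
V(z_0,u)=0\qquad\text{and}\qquad\bigl(u=2^g-1\ \text{ or }\ V(z_{u+1},w)=1\bigr).
\]
This machine reads $e$, $N$ and $\tau$ from its input, so its code does not depend on $a$. It runs in time $T^{1/50}N^{b'}$ for a constant $b'\ge b$ independent of $a$. Taking $a=4b'$, the simulation by $U$ halts in fewer than $T$ steps for all large $N$.

Let $G(u)$ state that $V(z_u,\pi)=1$ for some $\pi$, and declare $G(2^g)$ true. Let $H(u)$ state that $U$ accepts $z_uw$ for some $w\in\bit^g$. For all $u<2^g$,
\[
G(u)\ \Longrightarrow\ H(u),\qquad\qquad
H(u)\ \Longleftrightarrow\ \bigl(V(z_0,u)=0\text{ and }G(u+1)\bigr).
\]
If $G(0)$ held, these relations would give $H(u)$ for every $u$ in turn. Then $V(z_0,u)=0$ for every $u\in\bit^g$, contradicting $G(0)$. Hence $G(0)$ is false. Equivalently, $V(z_0,u)=0$ for all $u$.

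\medskip\noindent\emph{The algorithm.} Since $T=\poly(N)$, the predicate $G$ can be decided with an $\cc{NP}$ oracle. As $G(0)$ is false and $G(2^g)$ is true, binary search finds a $u$ for which $G(u)$ is false and $G(u+1)$ is true. Then $H(u)$ holds.

Use the oracle to find a $w$ such that $U$ accepts $z_uw$, and output the tableau of this computation. Since $G(u)$ is false, the tableau has circuit complexity greater than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:collapse}]
By Corollary~\ref{cor:sum} and Theorem~\ref{thm:lfkn}, we have $\PsP=\cc{MA}$ and $\PsP\subseteq\cc{P/poly}$.

Consider an $\cc{MA}$ protocol on inputs of length $n$. Apply Lemma~\ref{lem:hard} with $N$ a sufficiently large polynomial in $n$. The resulting table has length $N^{O(1)}$ and complexity greater than $N$. By Theorem~\ref{thm:iw}, it yields a multiset that approximates Arthur's acceptance probability for every input and every message of Merlin. One more $\cc{NP}$ query asks whether some message is accepted on a majority of this multiset. So $\cc{MA}\subseteq\PNP$, and Toda's theorem gives
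\[
\cc{PH}=\PsP=\PNP\subseteq\cc{P/poly}.
\]

Let $L\in\PNP$. Whether a given string is a prefix of the description of a circuit of a given size for $L$ at length $n$ is a predicate in $\cc{PH}=\PNP$. Prefix search therefore constructs polynomial-size circuits for $L$ in $\FPNP$.

Finally, we show $\cc C_k\cc P\subseteq\PNP$ by induction on $k$. The case $k=1$ has been proved. Consider a language in $\cc{PP}^L$ with $L\in\cc C_k\cc P\subseteq\PNP$. Construct circuits for $L$ at all relevant query lengths, and substitute them for the oracle. What remains is a single $\cc{PP}$ query, which can be answered in $\PNP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dichotomy}]
Suppose that $\Per\in\VPb$. Then $\cc{PH}=\PNP$ by Theorem~\ref{main:collapse}. The lexicographically first string outside the range of an expanding circuit is computable in $\cc{FP^{PH}}=\FPNP$.

The same holds, on input $1^{2^n}$, for the lexicographically first $n$-variable truth table of maximum circuit complexity. These tables define a language in $\cc{E^{NP}}$.
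\end{proof}

\section{Open Problems}

\begin{itemize}
\item Does $\Per\in\VPb$ imply $\cc{NP}=\cc{coNP}$? In Lemma~\ref{lem:hard}, the oracle is needed to establish that $G(u)$ is false.
\item Can $\alpha$ in Theorem~\ref{main:unsat} be made arbitrarily small for polynomial-size circuits? Our exponent depends on the size of the assumed circuits for the permanent.
\item Do our results hold for unrestricted complex constants, or over finite fields? We use the bound on the constants for rounding, and we use the order of the reals in \eqref{eq:small}.
\item Does the Boolean hypothesis $\cc{PP}\subseteq\cc{P/poly}$ already imply $\cc{CH}=\PNP$? It gives Corollary~\ref{cor:sum}, but we do not know how to derive Lemma~\ref{lem:split} from it.
\end{itemize}

\end{document}
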